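\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 0.8ex}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
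\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The (free boundary) Reifenberg Plateau problem\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Reifenberg problem has a solution, for every coefficient group, in a class of metric spaces that includes dual Banach spaces and complete CAT(0) spaces. The area may be the Hausdorff measure $\HH^d$ if $d\le 2$ or if the space is CAT(0), and Gromov's mass$^*$ in all cases. The part of a competitor lying on the boundary can be counted as soon as the boundary is a local Lipschitz deformation retract near $\HH^d$-almost every point. This is new in $\R^n$ as well, and an example shows that some condition is needed. The results contain the existence theorems of Labourie in $\R^n$ and of Fang in Hilbert spaces.
\end{abstract}

\tableofcontents

\section{Definitions and main results}
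\subsection{Introduction}
In Reifenberg's form of the Plateau problem \cite{Rei} (1960), a surface is any compact set. It spans a boundary $\Gamma$ when prescribed \v{C}ech homology classes of $\Gamma$ vanish in it. Reifenberg finds a spanning set of least Hausdorff measure in $\R^n$, provided that the coefficient group is compact. Almgren \cite{Alm} (1968) brings in elliptic integrands.

In \cite{Fang} (2016), Fang lifts all restrictions on the group. Another proof is due to Fang and Kolasi\'nski \cite{FK}. For compact groups, De Philippis, De Rosa and Ghiraldin \cite{DDG} give one based on the weak limits of \cite{DGM}. Harrison and Pugh \cite{HP1,HP2} treat cohomological spanning conditions, and ambient spaces which are Lipschitz neighborhood retracts of $\R^n$. In these works, the part of a competitor that lies on $\Gamma$ is free of charge.

In \cite{Lab} (2020), Labourie minimizes the energy of the whole competitor in $\R^n$, including its intersection with $\Gamma$. He needs $\Gamma$ to be a \emph{Whitney subset} \cite{LabW}: a Lipschitz neighborhood retract which is locally $C^1$ diffeomorphic to a cone and locally bilipschitz equivalent to a union of dyadic faces. He also assumes that some minimizing sequence stays in a compact set.

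In \cite{FangH} (2022), Fang minimizes $\HH^d(E\setminus\Gamma)$ in a Hilbert space, using orthogonal projections and the monotonicity formula. As far as we know, this is the only infinite dimensional case settled so far for $d\geq2$. He points out two obstacles in Banach spaces: there is no Federer--Fleming projection in infinite dimension, and there may be no area decreasing projection onto a given plane. For mass minimizing currents, existence is known in dual Banach, CAT(0) and injective spaces by the work of Ambrosio and Kirchheim \cite{AK} and Wenger \cite{W1,W2}. Those theorems do not apply here, because the Reifenberg problem ignores multiplicities and gives no bound on the mass.

This paper solves both of Labourie's problems in all these spaces, and with a much weaker assumption on $\Gamma$. The main step is to attach to each homology class of a set of finite measure a rectifiable set, its \emph{carrier}. We minimize the energy of the carrier, and then show that the optimal carrier fills a compact competitor off $\Gamma$.

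Several ideas are borrowed. Cutting off thin parts and patching the holes goes back to Reifenberg. Our isoperimetric inequality follows the scheme of Gromov \cite{GrF} and Wenger \cite{W1}, with a new last step that keeps the filling compact and of finite measure. Taking the limit in an auxiliary space and mapping it back comes from \cite{AK,W2}. The rectifiability of carriers adapts the $BV$ slicing argument of Jerrard and of Ambrosio and Kirchheim \cite[Section 7]{AK}; see also White \cite{Wh}. Basso, Marti and Wenger \cite{BMW} use local degrees in a related way, to build currents on metric manifolds.

\subsection{Reifenberg competitors}
\textbf{Notation} Throughout, $d\ge1$ is an integer, $X$ is a complete metric space and $\Gamma\subset X$ is closed. Distances are written $|xy|$, and $B(x,r)$ is an open ball. The measure $\HH^k$ is normalized to agree with Lebesgue measure in $\R^k$. A set is \emph{$k$-rectifiable} if countably many Lipschitz images of subsets of $\R^k$ cover $\HH^k$-almost all of it. We are given an abelian group $G$ and a subgroup $L$ of the \v{C}ech homology group $H_{d-1}(\Gamma;G)$.

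The following is the definition of \cite{Lab}, with $X$ in place of $\R^n$.
\begin{defi}[Reifenberg competitor]
We call a compact set $E\subset X$ a \emph{competitor} when $L$ lies in the kernel of the map $H_{d-1}(\Gamma;G)\to H_{d-1}(E\cup\Gamma;G)$.
\end{defi}

Here are the main results; Theorems \ref{thm_free} and \ref{thm_fixed} give more detail. In both, $X$ is an \emph{admissible space} and $\II$ is an \emph{energy}, in the sense of the next subsection. For instance, one may take
\begin{itemize}
\item any dual Banach space or injective metric space, with $\II=\HH^d$ if $d\le2$, or with Gromov's mass$^*$ for any $d$;
\item any complete CAT(0) space, with $\II=\HH^d$ for any $d$;
\item $\R^n$, or a compact Lipschitz neighborhood retract of $\R^n$, with any of the admissible energies of \cite{Lab}.
\end{itemize}
In these spaces, a point $x\in\Gamma$ is \emph{regular} if some neighborhood $O$ of $x$ has a Lipschitz map to $\Gamma$ that fixes $O\cap\Gamma$ pointwise.

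\begin{thm*}[with the free boundary]
Suppose that $\HH^d$-almost every point of $\Gamma$ is regular, and that the infimum of $\II(E)$ over competitors is finite. If $\Gamma$ is compact, or if some minimizing sequence stays in a compact set, then the infimum is attained by a rectifiable competitor with $\HH^d(E\cap\Gamma)=0$.
\end{thm*}

\begin{thm*}[without the free boundary]
Suppose that the infimum of $\II(E\setminus\Gamma)$ over competitors is finite. If $\Gamma$ is compact, or if some minimizing sequence stays in a compact set, then the infimum is attained.
\end{thm*}

Every point of a Whitney subset is regular, so we recover both theorems of \cite{Lab}. In $\R^n$, the first theorem now also applies to Lipschitz submanifolds, closed Lipschitz domains and closed convex sets, and to their unions with arbitrary closed $\HH^d$-null sets. Example \ref{example} shows that it fails for general compact $\Gamma$. The second theorem contains that of \cite{FangH}.

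\begin{rmk*}
For $\II=\HH^d$ with $d\ge3$ in a general dual Banach space, our result is conditional. It applies if flat discs minimize $\HH^d$ in finite dimensional normed spaces, in the sense of Definition \ref{def_vol}. This is a form of Busemann's problem (see \cite{BI}), which we do not solve.
\end{rmk*}

\subsection{Spaces, deformations and energies}
\textbf{Notation} Let $\omega$ be a free ultrafilter on the positive integers. A property holds for \emph{most} $j$ if it holds on a set belonging to $\omega$. The ultrapower $X_\omega$ is the space of bounded sequences of $X$ with the distance $\lim_\omega|x_jy_j|$, where sequences at distance $0$ are identified. It contains $X$ as the constant sequences.

\begin{defi}[Admissible space]\label{def_space}
The space $X$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item There are $\gamma\ge1$ and $r_0>0$ such that each nonempty compact set $A$ with $\diam A\le r_0$ has a map $\psi\colon[0,1]\times A\to X$ with $\psi_0$ constant, $\psi_1=\id$ and
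\[ |\psi_s(x)\psi_t(y)|\le\gamma\bigl(|s-t|\diam A+|xy|\bigr). \]
\item For some $\omega$, there is a $1$-Lipschitz retraction $P\colon X_\omega\to X$.
\end{enumerate}
\end{defi}
Segments or geodesics give (i) in Banach and CAT(0) spaces. Hence (i) holds in any subset of such a space which is a Lipschitz retract of a uniform neighborhood. This covers injective spaces and compact Riemannian manifolds. For $P$, one takes the weak$^*$ limit in a dual space, the nearest point projection in a CAT(0) space, an extension of the identity in an injective space, and the limit in a proper space.

\begin{defi}[Regular point]\label{def_reg}
A point $x\in\Gamma$ is \emph{regular} if there are an open set $O\ni x$, a constant $K$ and a map $H\colon[0,1]\times O\to X$ with $H_0=\id$, $H_1(O)\subset\Gamma$ and
\[ |H_s(y)H_t(y')|\le K\bigl(|s-t|\dist(y,\Gamma)+|yy'|\bigr). \]
\end{defi}
Note that $H_t=\id$ on $O\cap\Gamma$, and that no uniformity in $x$ is required. A local Lipschitz retraction $\varrho$ onto $\Gamma$ satisfies $|y\varrho(y)|\le C\dist(y,\Gamma)$ near $x$. In the spaces above, one then gets $H$ by moving $y$ to $\varrho(y)$ along a geodesic or a retracted segment.

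\begin{defi}[Elliptic measure]\label{def_ell}
A Borel measure $\JJ$ on $\R^n$ is \emph{elliptic} if the following hold.
\begin{enumerate}
\item $\Lambda^{-1}\HH^d\le\JJ\le\Lambda\HH^d$ for a constant $\Lambda$.
\item If $V$ is a $d$-plane through $x$ and $f\colon V\to\R^n$ is a $C^1$ map tangent to the inclusion at $x$, then $\JJ(f(V\cap B(x,r)))\sim\JJ(V\cap B(x,r))$ as $r\to0$.
\item Each $x$ has a function $\varepsilon(r)\to0$ with this property. Let $B=B(x,r)$ be small and let $V$ be a $d$-plane through $x$. Let $S$ be a compact rectifiable set with $V\cap\partial B\subset S\subset\overline B$ that has no continuous retraction onto $V\cap\partial B$. Then
\begin{equation}\label{ell}
\JJ(V\cap B)\le\JJ(S)+\varepsilon(r)r^d.
\end{equation}
\end{enumerate}
\end{defi}
The admissible energies of \cite{Lab}, which come from Almgren and David, are elliptic. The first two axioms are the same, and our third one is weaker.

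A \emph{volume} assigns a Haar measure $\vol$ to each $d$-dimensional normed space, so that Euclidean space gets Lebesgue measure and linear $1$-Lipschitz maps do not increase measure. Through Kirchheim's tangent norms \cite{Kir}, it defines a measure on the $d$-rectifiable subsets of any metric space. This measure is comparable to $\HH^d$, and a $K$-Lipschitz map multiplies it by at most $K^d$. One example is $\HH^d$. Another is \emph{mass}$^*$ \cite{GrF}, whose density is the maximum of $|\ell_1\wedge\dots\wedge\ell_d|$ over linear forms $\ell_i$ of norm at most $1$.

\begin{defi}[Energy]\label{def_vol}
A volume is \emph{elliptic} if, for every $n$, the measure it defines in $\ell^n_\infty$ satisfies \eqref{ell} with $\varepsilon=0$. An \emph{energy} is a Borel measure $\II$ on $X$ such that $\Lambda^{-1}\HH^d\le\II\le\Lambda\HH^d$ for some $\Lambda\geq1$, and one of the following holds:
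\begin{itemize}
\item[(E)] $X$ is a closed subset of $\R^n$ and $\II$ is the restriction of an elliptic measure;
\item[(V)] $\II$ agrees with an elliptic volume on rectifiable sets.
\end{itemize}
\end{defi}
Extended by $\HH^d$ on purely unrectifiable sets, an elliptic volume on $\ell^n_\infty$ is an elliptic measure. Indeed, the map $f$ in axiom (ii) is $(1+o(1))$-bilipschitz near $x$.

The next lemma justifies our list of examples. For $\HH^2$, the argument is that of Burago and Ivanov \cite[Section 3]{BI}; see also De Pauw and Vasilyev \cite{DV}.

\begin{lem}
The volume mass$^*$ is elliptic for every $d$, and $\HH^2$ is elliptic. The measure $\HH^d$ is an energy if $d\le2$ or if $X$ is CAT(0).
\end{lem}
\begin{proof}
Let $V,B,S$ be as in \eqref{ell}, with $x=0$. Suppose that finitely many linear maps $f_\alpha\colon\R^n\to\R^d$ and weights $a_\alpha\ge0$ satisfy $\sum a_\alpha|\det f_\alpha|\le\vol$, as densities on each $d$-plane, with equality on $V$. If $f_\alpha$ is injective on $V$, then $f_\alpha(S)\supset f_\alpha(V\cap B)$. Otherwise, a radial projection from an omitted point would retract $S$ onto $V\cap\partial B$. The area formula now gives
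\[ \vol(V\cap B)=\sum a_\alpha\HH^d(f_\alpha(V\cap B))\le\sum a_\alpha\HH^d(f_\alpha(S))\le\vol(S). \]

For mass$^*$, one map suffices: take optimal forms $\ell_1,\dots,\ell_d$ on $V$ and extend them by Hahn--Banach. For $\HH^2$, consider the unit polygon of $V$. Let $\ell_i$ be a form of norm $1$ on $\ell^n_\infty$ which equals $\pm1$ on the $i$-th pair of opposite sides. Let $p_i$ be the fraction of the polygon covered by the triangles joining these sides to $0$. Then \cite[Proposition 2.2]{BI} states that $\pi\sum_{i<j}p_ip_j|\ell_i\wedge\ell_j|\le\HH^2$ on every plane, with equality on $V$.

Finally, mass$^*$ equals $\HH^d$ on rectifiable sets whose tangent norms are Euclidean. This is automatic for $d=1$. In a CAT(0) space, the squared diagonals of a quadrilateral sum to at most the squared sides. The tangent norms inherit this inequality, which forces the parallelogram law.
\end{proof}

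\section{Operations on Reifenberg competitors}
\textbf{Notation} From now on $X$ is admissible, and $\omega$ is as in Definition \ref{def_space}. The letter $C$ denotes constants that may change from line to line. We use four standard facts.
\begin{itemize}
\item[(G1)] If $f\colon A\to\R^q$ is Lipschitz and $q\le k$, then \cite[2.10.25]{Fed}
\[ \int^*\HH^{k-q}(f^{-1}(y))\,dy\le C\Lip(f)^q\,\HH^k(A). \]
\item[(G2)] If a map $\psi$ on $[0,1]\times A$ satisfies $|\psi_s(x)\psi_t(y)|\le K(\delta|s-t|+|xy|)$, then its image has $\HH^{k+1}$ measure at most $CK^{k+1}\delta\,\HH^k(A)$. To see this, cover $[0,\delta]\times A$ by product sets.
\item[(G3)] A $k$-rectifiable Borel set of finite measure has density $1$ almost everywhere. For each $\varepsilon>0$ it is, up to a null set, a countable disjoint union of compact sets that are $(1+\varepsilon)$-bilipschitz to subsets of $k$-dimensional normed spaces \cite{Kir}.
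\item[(G4)] Suppose that $|xy|=\sup_i|u_i(x)-u_i(y)|$ on a $k$-rectifiable Borel set $R$, for a sequence of functions $u_i$. If all the sets $(u_{i_1},\dots,u_{i_k})(R)$ are null in $\R^k$, then $\HH^k(R)=0$. Indeed, in a bilipschitz chart the tangent norm is $v\mapsto\sup_i|Du_i(v)|$ almost everywhere \cite[Theorem 3.5]{AKR}. So some $k$ of the $Du_i$ are independent, and the area formula applies.
\end{itemize}

We begin by passing to an exact homology theory, without changing the competitors.

\begin{lem}\label{lem_hom}
There is a homology theory $h_*$ on closed pairs of metrizable spaces, with compact groups and continuous morphisms, such that:
\begin{enumerate}
\item all the Eilenberg--Steenrod axioms hold, and $h_k(Y_1,Y_1\cap Y_2)\cong h_k(Y_1\cup Y_2,Y_2)$ for closed sets $Y_1,Y_2$;
\item $h_k$ takes decreasing intersections of compact pairs to inverse limits;
\item for a certain $\lambda\in h_{d-1}(\Gamma)$, a compact set $E$ is a competitor if and only if $\lambda$ vanishes in $h_{d-1}(E\cup\Gamma)$.
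\end{enumerate}
\end{lem}
\begin{proof}
Let $\T=\R/\Z$ and let $G'=\Hom(G,\T)$, regarded as a discrete group. Using \v{C}ech cohomology, put
\[ h_k(Y,Y')=\Hom\bigl(H^k(Y,Y';G'),\T\bigr)^L, \]
with the topology of pointwise convergence. The functor $\Hom(\cdot,\T)$ is exact. So (i) and (ii) follow from the corresponding properties of \v{C}ech cohomology \cite[Chapter 6]{Sp}.

For any simplicial complex $K$, the cochains over $G'$ are the characters of the chains over $G$. Hence $H^k(K;G')=\Hom(H_k(K;G),\T)$. Characters separate points, so passing to the limit over nerves gives a natural injection of $H_k(Y;G)$ into $\Hom(H^k(Y;G'),\T)$. Let $\lambda$ be the element whose coordinate of index $v\in L$ is the image of $v$. Then (iii) holds.
\end{proof}

For a compact pair, $h_k(E,A)$ depends only on the locally compact space $W=E\setminus A$, being dual to cohomology with compact supports. In what follows we write $h_k(W)$ for this group when $W$ is such a difference. Its classes can be pushed forward by proper maps and restricted to open subsets. For $F$ closed in $W$, the sequence
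\[ h_k(F)\longrightarrow h_k(W)\longrightarrow h_k(W\setminus F)\overset{\partial}{\longrightarrow}h_{k-1}(F) \]
is exact. Thus a class that vanishes on $W\setminus F$ comes from $F$, and we say that it \emph{lives on} $F$. Classes on different closed sets are added in their union.

Let $z\in h_k(W)$ and let $f\colon W\to\R^k$ be continuous. Let $U\subset W$ be open with compact closure, and let $y\notin f(\partial U)$. For a small open ball $D$ around $y$, the map $f\colon U\cap f^{-1}(D)\to D$ is proper. We define
\[ \deg(z,f,U,y)=f_*\bigl(z|_{U\cap f^{-1}(D)}\bigr)\in h_k(D)\cong h_0(\text{point}). \]
The usual properties of the degree follow from the axioms. It is additive in $z$ and in $U$, locally constant in $y$, and zero if $y\notin f(U)$. It is invariant under homotopies that avoid $y$ on $\partial U$. If $x$ is isolated in its fiber, $\deg(z,f,x)$ denotes the degree at $f(x)$ on a small neighborhood of $x$.

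A \emph{$k$-chain} is a class $z\in h_k(W)$ with $\HH^k(W)<\infty$. It is a \emph{cycle} if $W$ is compact. By (G1), almost every fiber of a Lipschitz map $W\to\R^k$ is then finite.

\begin{prop}[Carrier]\label{prop_car}
Each $k$-chain $z\in h_k(W)$ has a $\sigma$-compact $k$-rectifiable set $S(z)\subset W$ such that, for every Lipschitz map $f\colon W\to\R^k$ and almost every $y$,
\begin{equation}\label{car}
\{x\in f^{-1}(y):\deg(z,f,x)\ne0\}=S(z)\cap f^{-1}(y).
\end{equation}
\end{prop}
By (G4), the set $S(z)$ is unique up to a null set. Inclusions between carriers are understood up to null sets. We call $\M(z)=\HH^k(S(z))$ the \emph{size} of $z$.

\begin{proof}
For $k=0$, the class $z$ is a function on a finite set and $S(z)$ is its support. Let $k\ge1$.

\emph{Step 1. For almost every $y$, the points of nonzero degree in $f^{-1}(y)$ belong to the rectifiable part of $W$.} Let $\nu=f_\#(\HH^k\mres W)$, and let $M\nu$ be its maximal function, which is finite almost everywhere. Take $p$ in a countable dense subset of $W$, and a rational $R>0$ such that $\overline B(p,R)$ is compact. For $0<r<R$, set $\Sigma_r=\{x\in W:|px|=r\}$ and
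\[ \Omega_r=\{y\notin f(\Sigma_r):\deg(z,f,B(p,r),y)\ne0\},\qquad \varphi(y)=\int_0^R\mathbf 1_{\Omega_r}(y)\,dr. \]
The set of pairs $(r,y)$ with $y\in\Omega_r$ is open, and $\partial\Omega_r\subset f(\Sigma_r)$. For almost every $r$ the set $f(\Sigma_r)$ has finite $\HH^{k-1}$ measure, so $|D\mathbf 1_{\Omega_r}|\le\HH^{k-1}\mres f(\Sigma_r)$ \cite[Proposition 3.62]{AFP}. Integrating with (G1), we find that $\varphi\in BV(\R^k)$ and $|D\varphi|\le C\nu$. The pointwise inequality for $BV$ functions \cite[Lemma 7.3]{AK} gives
\begin{equation}\label{bv}
|\varphi(y)-\varphi(y')|\le C\bigl(M\nu(y)+M\nu(y')\bigr)|y-y'|
\end{equation}
for $y,y'$ outside a null set $N$. We choose $N$ common to all $p$ and $R$.

Let $W_j$ be the set of points $x$ with the following properties: $f(x)\notin N$; $M\nu(f(x))\le j$; the ball $\overline B(x,3/j)$ is compact and contains no other point of the fiber of $x$; and $\deg(z,f,x)\ne0$. Take $x,x'\in W_j$ with $|xx'|<R:=1/j$. For $p$ close to $x$, we have $\varphi(f(x))=R-|px|$ and $\varphi(f(x'))=R-|px'|$. Letting $p\to x$ in \eqref{bv} gives $|xx'|\le Cj|f(x)-f(x')|$. So $W_j$ is rectifiable. For almost every $y$, the sets $W_j$ contain all the points of nonzero degree in $f^{-1}(y)$.

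\emph{Step 2. Let $f,g$ be Lipschitz near a compact set $Q$, and equal and injective on $Q$. Then $\deg(z,f,x)=\deg(z,g,x)$ for all $x\in Q$ outside a set with null image.} Let $U_t=\{\dist(\cdot,Q)<t\}$ and $\eta(s)=\HH^k(U_{2s}\setminus Q)$, so that $\eta(s)\to0$ as $s\to0$. By (G1), some $t\in(s,2s)$ has $\HH^{k-1}(\partial U_t)\le C\eta(s)/s$. On $\partial U_t$ we have $|f-g|\le Cs$. By (G2), the image of $\partial U_t$ under the linear homotopy from $f$ to $g$ has measure at most $C\eta(s)$. So do $f(U_t\setminus Q)$ and $g(U_t\setminus Q)$. If $x\in Q$ and $y=f(x)$ avoids these three sets, then
\[ \deg(z,f,x)=\deg(z,f,U_t,y)=\deg(z,g,U_t,y)=\deg(z,g,x). \]
Now let $s\to0$.

\emph{Step 3. We define $S(z)$.} Cover almost all of the rectifiable part of $W$ by disjoint compact sets $Q_i$, with Lipschitz maps $\phi_i\colon W\to\R^k$ that are bilipschitz on $Q_i$. Let $S(z)$ be the union of the sets $\{x\in Q_i:\deg(z,\phi_i,x)\text{ is defined and nonzero}\}$. These sets are measurable. Indeed, when the fiber of $x$ is finite, this degree equals the degree at $\phi_i(x)$ on the $1/j$-neighborhood of $Q_i$ for all large $j$. After removing a null set, $S(z)$ is $\sigma$-compact.

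Given $f$, apply the $C^1$ approximation theorem \cite[3.1.16]{Fed} and the area formula to $f\circ(\phi_i|_{Q_i})^{-1}$. Up to a set whose image under $f$ is null, $Q_i$ is a countable union of compact sets $Q$ on which $f=\chi\circ\phi_i$, with $\chi$ a $C^1$ diffeomorphism near $\phi_i(Q)$. Composing with $\chi$ changes local degrees at most by a sign. Steps 1 and 2 now give \eqref{car}.
\end{proof}

For a Lipschitz function $u$ on $W$, we define the \emph{slice}
\[ \langle z,u,t\rangle=\partial\bigl(z|_{\{u<t\}}\bigr)\in h_{k-1}(\{u=t\}). \]
A \emph{filling} of a cycle $b\in h_k(A)$ is a chain $w\in h_{k+1}(F,A)$, with $F$ compact, such that $\partial w=b$.

Enlarging $A$ to a compact set $A'\subset F$ with $\HH^{k+1}(A')=0$ does not change the possible carriers of fillings. In one direction, restrict $w$. In the other, let $w'\in h_{k+1}(F,A')$ fill the image of $b$. Then $b$ vanishes in $h_k(F)$, so $b=\partial w$ for some $w\in h_{k+1}(F,A)$. Off $A'$, the difference $w-w'$ comes from a class of $h_{k+1}(F)$, which we subtract from $w$. Consequently, fillings of cycles that live on different sets can be added.

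\begin{lem}\label{lem_ops}
Let $z,z'$ be $k$-chains.
\begin{enumerate}
\item $S(z+z')\subset S(z)\cup S(z')$, and $S(z|_U)=S(z)\cap U$ for open sets $U$.
\item $S(\phi_*z)\subset\phi(S(z))$ for proper Lipschitz maps $\phi$, with equality for closed inclusions.
\item For almost every $t$, the slice $\langle z,u,t\rangle$ is a chain with carrier in $S(z)\cap\{u=t\}$.
\item If $b$ is a $k$-cycle on $A$ and $\psi$ is as in \textup{(G2)}, then $(\psi_1)_*b-(\psi_0)_*b$ has a filling on the image of $\psi$ of size at most $CK^{k+1}\delta\,\M(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{car} and (G4), an inclusion $S(z)\subset S$ can be checked on the countably many maps $(u_{i_1},\dots,u_{i_k})$. It suffices that, in almost every fiber of each, the points of nonzero degree lie in $S$. We take for $u_i$ the distances to a dense sequence of points.

Assertion (i) is then clear. So is (ii), because $\deg(\phi_*z,f,x')$ is the sum of $\deg(z,f\circ\phi,x)$ over $x\in\phi^{-1}(x')$ whenever the fiber of $f\circ\phi$ is finite.

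Let $g\colon W\to\R^{k-1}$, and let $x$ be isolated in its fiber for $(u,g)$, with $u(x)=t$. The map $(u,g)$ is proper from a neighborhood of $x$ to an open box $(a,a')\times D$. The boundary map $h_k((a,t)\times D)\to h_{k-1}(D)$ is an isomorphism. By naturality of $\partial$,
\begin{equation}\label{slicedeg}
\deg(\langle z,u,t\rangle,g,x)=\pm\deg(z,(u,g),x).
\end{equation}
Together with (G1) and Fubini's theorem, this gives (iii).

For (iv), let $\zeta\in h_{k+1}([0,1]\times A,\{0,1\}\times A)$ be the product of the interval with $b$. Its slices by the time function $\tau$ all equal $b$. We test its carrier with the functions $\tau,u_1,u_2,\dots$ A $(k+1)$-tuple has null image unless it contains $\tau$ exactly once, and in that case \eqref{slicedeg} applies. Hence $S(\zeta)\subset[0,1]\times S(b)$. By (ii) and (G2), $\psi_*\zeta$ is the required filling.
\end{proof}

We can now cut and paste. Let $z\in h_k(E,\Gamma_0)$ be a chain, where $(E,\Gamma_0)$ is a compact pair in $X$. Let $u$ be a Lipschitz function on $X$. Take $t$ as in Lemma \ref{lem_ops}(iii) with $\Gamma_0\subset\{u>t\}$, and let $w$ be a filling of $\langle z,u,t\rangle$ on a set $F$. The boundaries of $z|_{\{u<t\}}$ and $w$ agree. By exactness, there is a cycle $c$ on $(E\cap\{u\le t\})\cup F$ that equals $z|_{\{u<t\}}-w$ off $E\cap\{u=t\}$. The chain $z-c$ lives on $(E\cap\{u\ge t\})\cup F$ and has the same boundary as $z$ in $h_{k-1}(\Gamma_0)$. Moreover,
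\begin{equation}\label{cut}
\begin{aligned}
S(c)&\subset(S(z)\cap\{u<t\})\cup S(w),\\
S(z-c)&\subset(S(z)\cap\{u>t\})\cup S(w).
\end{aligned}
\end{equation}
We call this operation \emph{cutting off} $\{u<t\}$. Finitely many regions with disjoint closures can be cut off at once.

\begin{prop}[Isoperimetric inequality]\label{prop_iso}
For $k\ge1$, there are $\varepsilon_k,D_k>0$, depending only on $k,\gamma,r_0$, with the following property. Let $b$ be a $k$-cycle on $A\subset X$ with $\M(b)\le\rho^k$, where $0<\rho\le\varepsilon_k$. Then $b$ has a filling of size at most $D_k\rho^{k+1}$ in the $D_k\rho$-neighborhood of $A$.
\end{prop}
For $k=0$, we understand the proposition as the fact that a $0$-cycle of size less than $1$ is zero. The proof is by induction on $k$, through the next lemma.

\begin{lem}\label{lem_thin}
Assume Proposition \ref{prop_iso} in dimension $k-1$, and let $0<\kappa\le1/2$. There is $\theta=\theta(k,\gamma,r_0,\kappa)>0$ such that the following holds. Let $z\in h_k(E,\Gamma_0)$ be a chain, let $\sigma=\HH^k\mres S(z)$, let $0<R\le1$, and let
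\[ T(R)=\{x\in E:\dist(x,\Gamma_0)\ge R,\ \sigma(B(x,R))\le\theta R^k\}. \]
Then one can cut off finitely many disjoint balls $B_i$ centered in $T(R)$, with fillings of size at most $\kappa\sigma(B_i)$, so that
\[ \sum\sigma(B_i)\ge\tfrac12 10^{-k}\sigma(T(R)). \]
Each cycle $c_i$ that is cut off lives within $R/2$ of the center of $B_i$.
\end{lem}
\begin{proof}
Take $\theta$ less than the volume of the unit ball of $\R^k$. By (G3), for $\sigma$-almost every $x\in T(R)$ there is a largest $r\in\{R/10,R/100,\dots\}$ with $\sigma(B(x,r))>\theta r^k$. Then $\sigma(B(x,10r))\le10^k\theta r^k$. By Lemma \ref{lem_ops}(iii) and (G1), the slice of $z$ by some sphere of center $x$ and radius $t\in(r,2r)$ has size at most $C\theta r^{k-1}$.

If $k=1$ and $\theta$ is small, this slice is zero. If $k\ge2$, we fill it by the proposition with $\rho=(C\theta)^{1/(k-1)}r$. Since $k/(k-1)>1$, for small $\theta$ the filling has size at most $\kappa\theta r^k\le\kappa\sigma(B(x,t))$ and lies in $B(x,3r)$.

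By the $5r$ covering lemma, there are disjoint balls $B(x_i,2r_i)$ of this kind such that the balls $B(x_i,10r_i)$ cover almost all of $T(R)$. With $B_i=B(x_i,t_i)$, we get $\sigma(T(R))\le10^k\sum\sigma(B_i)$. Keep finitely many of the balls.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_iso}]
\emph{Step 1. We reduce the size.} Apply Lemma \ref{lem_thin} with $\Gamma_0=\emptyset$, $\kappa=1/2$ and $R=\theta^{-1/k}\rho$. For small $\varepsilon_k$ we have $R\le\min(1,r_0)$. As $T(R)=A$, we obtain $b=b_1+\sum c_i$ with
\[ \M(b_1)\le(q\rho)^k,\qquad\sum\M(c_i)\le2\rho^k,\qquad\text{where } q^k=1-\tfrac14 10^{-k}. \]
Constant maps vanish on $h_k$. So Definition \ref{def_space}(i) and Lemma \ref{lem_ops}(iv) fill the cycles $c_i$ within $C\rho$ of $A$, with total size at most $C\rho^{k+1}$.

Repeat this with $b_1$ and $q\rho$, and so on, and sum the geometric series. We obtain cycles $b_N$ with $\M(b_N)\to0$, and fillings of $b-b_N$ of size at most $C_1\rho^{k+1}$. All of them lie within $C_1\rho$ of $A$.

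\emph{Step 2. We stop after finitely many rounds.} Let $s=(C_1+1)\rho$, and assume that $4s\le r_0$. There are points $p_1,\dots,p_J\in A$, independent of $N$, such that every $b_N$ lives in $\bigcup_i B(p_i,s)$. It now suffices to prove the following claim and take $N$ large.

\emph{Let $s'<2s$, and let $y_N$ be $k$-cycles in $\bigcup_{i\le J}B(p_i,s')$ with $\M(y_N)\to0$. For large $N$, they have fillings within $(2+4\gamma)s$ of $A$ whose sizes tend to $0$.}

We use induction on $J$, the case $J=0$ being trivial. Fix $s''\in(s',2s)$. Slice $y_N$ by a sphere of center $p_J$ and radius in $(s',s'')$, so that the sizes of the slices tend to $0$. By the proposition in dimension $k-1$, they have fillings of size $o(1)$ within distance $o(1)$. Cut off the ball. The cycle $c_N$ that is cut off lives in $B(p_J,2s)$ and has size $o(1)$, so a cone fills it as required. The cycle $y_N-c_N$ has size $o(1)$ and lives in $\bigcup_{i<J}B(p_i,s'')$, so the induction hypothesis applies to it.
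\end{proof}

\section{Existence of Plateau solutions}
We first minimize the energy of the carrier among chains with a given boundary. Both theorems are then deduced from this.

\subsection{Direct method}
\begin{prop}[Direct method]\label{prop_direct}
Let $\II$ be an energy, let $\Gamma$ be compact and nonempty, and let $\mathcal B\subset h_{d-1}(\Gamma)$ be closed. Consider the chains $z\in h_d(E,\Gamma)$, with $E\supset\Gamma$ compact, such that $\partial z\in\mathcal B$. Suppose that the infimum $m$ of $\II(S(z))$ over these chains is finite. Then there is a compact set $E_\infty\supset\Gamma$ such that:
\begin{enumerate}
\item some element of $\mathcal B$ vanishes in $h_{d-1}(E_\infty)$;
\item $E_\infty\setminus\Gamma$ is rectifiable and $\II(E_\infty\setminus\Gamma)=m$;
\item $\HH^d(E_\infty\cap B(x,r))\ge cr^d$ for $x\in E_\infty$ and $r\le\min(1,\dist(x,\Gamma))$, where $c=c(d,\gamma,r_0,\Lambda)>0$.
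\end{enumerate}
If a minimizing sequence lives in a compact set $C_0\supset\Gamma$, one can take $E_\infty\subset C_0$.
\end{prop}

The proof needs a semicontinuity lemma. Let $Z$ be a compact metric space. Let compact pairs $(E_j,\Gamma_j)$ in $Z$ converge along $\omega$, in Hausdorff distance, to $(E,\Gamma_*)$, and let $z_j\in h_d(E_j,\Gamma_j)$ be chains. Denote closed $s$-neighborhoods by $E^s$ and $\Gamma_*^s$. The images of $z_j$ have an $\omega$-limit in the compact group $h_d(E^s,\Gamma_*^s)$. These limits are compatible, so by Lemma \ref{lem_hom}(ii) they define a \emph{limit class} $z\in h_d(E,\Gamma_*)$.

Let $U\subset Z$ be open with $\overline U\cap\Gamma_*=\emptyset$, let $f\colon Z\to\R^d$ be continuous, and let $y\notin f(E\cap\partial U)$. For small $s$, the degree is a continuous morphism on $h_d(E^s,\Gamma_*^s)$. Therefore
\begin{equation}\label{deglim}
\deg(z,f,U,y)=\lim_\omega\deg(z_j,f,U,y).
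\end{equation}

Suppose also that finite measures $\mu_j$ converge weakly along $\omega$ to a finite measure $\mu$ with
\begin{equation}\label{dens}
\mu(B(x,r))\ge cr^d\quad\text{for }x\in E,\ r\le\min(1,\dist(x,\Gamma_*)).
\end{equation}
The density theorem \cite[2.10.19]{Fed} gives $\HH^d\mres(E\setminus\Gamma_*)\le C\mu$, so $z$ is a chain.

We use the following variant of Definition \ref{def_ell}(iii).
\begin{itemize}
\item[($*$)] Inequality \eqref{ell} holds with $S=S(w)$ whenever $w$ is a filling, in $\overline B$, of a nonzero class of $h_{d-1}(V\cap\partial B)$.
\end{itemize}
It will turn out that every elliptic measure satisfies ($*$).

\begin{lem}\label{lem_lsc}
In this setting, let $\JJ$ be an elliptic measure on $\R^n$ that satisfies \textup{($*$)}. Let $F\colon Z\to\R^n$ be Lipschitz, with $\JJ(F(S))\le\mu_j(S)$ for all $j$ and all $\sigma$-compact $S\subset S(z_j)$. If $F$ is bilipschitz on a compact set $Q\subset S(z)$, then $\JJ(F(Q))\le\mu(Q)$.
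\end{lem}
\begin{proof}
Let $U$ be an open neighborhood of $Q$ with $\overline U\cap\Gamma_*=\emptyset$. Put
\[ \nu=F_\#(\mu\mres\overline U),\qquad Q'=F(Q)\setminus F(E\cap\overline U\setminus Q). \]
As $U$ shrinks to $Q$, we have $\JJ(Q')\to\JJ(F(Q))$ and $\nu(\R^n)\to\mu(Q)$. So it is enough to prove that $\JJ\mres Q'\le\nu$.

At almost every $x\in Q'$, the set $Q'$ lies, up to a set of density $0$, in a $C^1$ graph over its tangent plane $V$. Axiom (ii) gives $\JJ(Q'\cap\overline B(x,t))\le(1+o(1))\JJ(V\cap B(x,t))$. By differentiation of measures, it remains to show that for almost every $x\in Q'$,
\begin{equation}\label{goal}
\limsup_{t\to0}\frac{\nu(\overline B(x,t))}{\JJ(V\cap B(x,t))}\ge1.
\end{equation}

\emph{Step 1. We choose the point.} Each $x\in Q'$ has a single preimage $\tilde x$ in $E\cap\overline U$, and $\tilde x\in Q$. Almost every $x$ has two further properties. First, the $d$-dimensional blow-ups of $\nu$ at $x$ converge to a finite multiple of $\HH^d\mres V$, because the part of $\nu$ singular to $\HH^d\mres Q'$ has density $0$. Second, $\deg(z,f\circ F,\tilde x)\ne0$ for each coordinate projection $f\colon\R^n\to\R^d$ that is injective on $V$. This follows from \eqref{car} and the area formula. Fix such a point, say $x=0$. Write $B_t=B(0,t)$, and let $p$ be the orthogonal projection onto $V$. Constants may now depend on $x$.

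If $y\in E\cap\overline U$ and $F(y)\to0$, then $y\to\tilde x$ by compactness. For such $y$, \eqref{dens} gives $\nu(B(F(y),s))\ge c's^d$ for all small $s$. Comparing with the blow-up of $\nu$, we get
\begin{equation}\label{flat}
\dist(F(y),V)=o(|F(y)|).
\end{equation}
So the linear homotopy from $f\circ F$ to $f\circ p\circ F$ does not vanish on a punctured neighborhood of $\tilde x$ in $E$. It follows that $\deg(z,p\circ F,\tilde x)\ne0$.

\emph{Step 2. We pass to $z_j$.} Fix $0<\eta<1/4$, and then a small $r$. Let $U_t=U\cap F^{-1}(B_t)$ and $Y=\overline U\cap F^{-1}(\overline B_{2r})$. By \eqref{flat}, $E\cap Y$ lies in the open set $U\cap\{\dist(F,V)<\eta r\}$, and $\tilde x$ is the only zero of $p\circ F$ in $E\cap Y$. For most $j$, we then have three facts:
\begin{itemize}
\item $E_j\cap Y$ lies in the same open set and misses $\Gamma_j$;
\item $\deg(z_j,p\circ F,U_r,0)\ne0$, by \eqref{deglim};
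\item $\mu_j(Y)\le Cr^d$, since $\mu(Y)=\nu(\overline B_{2r})$.
\end{itemize}
By the first, $F\colon E_j\cap U_{2r}\to B_{2r}$ is proper. The chain $\zeta=F_*(z_j|_{U_{2r}})$ lies within $\eta r$ of $V$ and has size at most $Cr^d$. For $r<t<2r$, it satisfies
\[ \deg(\zeta,p,B_t,0)\ne0,\qquad\JJ(S(\zeta)\cap B_t)\le\mu_j(U_t). \]

\emph{Step 3. We apply ellipticity.} Choose $t=t_j\in(r,2r)$ so that the slice $b$ of $\zeta$ by $\partial B_t$ has size at most $Cr^{d-1}$. Let $\beta\in h_{d-1}(V\cap\partial B_t)$ be the image of $b$ under $\psi_1(y)=t\,p(y)/|p(y)|$.

We claim that $\beta\ne0$. Let $A$ be the annulus $V\cap\overline B_t\setminus B_{t/2}$. The class $p_*b\in h_{d-1}(A)$ is the boundary of the nonzero degree class in $h_d(V\cap\overline B_t,A)$. This boundary map is injective, and the radial retraction of $A$ is a homotopy equivalence. The claim follows.

The linear homotopy from $\id$ to $\psi_1$ stays in $\overline B_t$ and moves the slice by at most $2\eta r$. By Lemma \ref{lem_ops}(iv), $\beta-b$ has a filling of size at most $C\eta r^d$. Adding $\zeta|_{B_t}$ gives a filling of $\beta$. For small $r$, property ($*$) yields
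\[ \JJ(V\cap B_{t_j})\le\mu_j(U_{t_j})+C\eta r^d. \]
With $t=\lim_\omega t_j\in[r,2r]$, we obtain $\JJ(V\cap B_t)\le\nu(\overline B_t)+C\eta r^d$. As $\eta$ and $r$ are arbitrarily small, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_direct}]
In Steps 1--3 we assume ($*$) for the elliptic measures that occur: the given one in case (E), and the volume on each $\ell^n_\infty$ in case (V). Step 4 removes this assumption.

\emph{Step 1. We make a minimizing sequence uniformly compact.} Let $z_j^0\in h_d(E_j^0,\Gamma)$ be minimizing, and let $\sigma_j=\HH^d\mres S(z_j^0)$. Apply Lemma \ref{lem_thin} with $\kappa=1/(2\Lambda^2)$, and denote the thin sets by $T_j(R)$. Cutting off the balls $B_i$ keeps the boundary and lowers the energy by at least $\sum\sigma_j(B_i)/(2\Lambda)$. Hence
\[ \sigma_j(T_j(R))\le C\bigl(\II(S(z_j^0))-m\bigr)\quad\text{for all }R\le1. \]
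So there are integers $N_j\to\infty$ and positive numbers $\delta_j\to0$ such that
\[ K_j^0=E_j^0\setminus\bigcup_{0\le i\le N_j}T_j(2^{-i})\qquad\text{satisfies}\qquad\sigma_j(X\setminus K_j^0)\le\delta_j^2. \]

Let $i\le N_j$. A point $x\in K_j^0$ either is within $2^{-i}$ of the compact set $\Gamma$, or has $\sigma_j(B(x,2^{-i}))>\theta2^{-id}$. The masses $\sigma_j(X)$ are bounded. So $K_j^0$ is covered by $n_i$ balls of radius $2^{1-i}$, with $n_i$ independent of $j$. Taking $i=0$, we find an integer $0\leq a_j\le5n_0$ such that $\dist(\cdot,\Gamma)$ takes no value in $(a_j,a_j+1)$ on $K_j^0$. Let $K_j=K_j^0\cap\{\dist(\cdot,\Gamma)\le a_j\}$. Then $\Gamma\subset K_j$ and
\[ \sigma_j\bigl(\{\dist(\cdot,K_j)<1\}\setminus K_j\bigr)\le\delta_j^2. \]

For large $j$, the slice by $\{\dist(\cdot,K_j)=t\}$ has size at most $C\delta_j$ for some $t\in(\delta_j,2\delta_j)$. By Proposition \ref{prop_iso}, it has a filling $w_j$ of size $o(1)$ within distance $o(1)$. Cut off $\{\dist(\cdot,K_j)>t\}$. This gives a chain $z_j\in h_d(E_j,\Gamma)$ with $\partial z_j\in\mathcal B$, where $E_j$ contains $K_j$ and lies within $o(1)$ of it. The compact sets $E_j$ are therefore uniformly bounded and uniformly totally bounded.

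Let $\mu_j$ be the restriction of $\II$ to $(S(z_j^0)\cap E_j)\cup S(w_j)$. By \eqref{cut}, we have $\II\mres S(z_j)\le\mu_j$ and $\mu_j(X)\to m$. For $i\le N_j$ and $x\in K_j$ with $\dist(x,\Gamma)\ge2^{-i}$, we also have
\begin{equation}\label{densj}
\mu_j(B(x,2^{-i}))\ge\Lambda^{-1}(\theta2^{-id}-\delta_j^2).
\end{equation}

\emph{Step 2. We take the limit.} By Gromov's theorem \cite[Section 6]{GrP}, a uniformly bounded and uniformly totally bounded family of compact spaces embeds isometrically in a single compact space. Let $\iota_j\colon E_j\to Z$ be such embeddings. Passing to a closed convex hull in $\ell^\infty$, we may assume that $Z$ is convex. In case (E), we simply take a large closed ball of $\R^n$ and the inclusions.

Along $\omega$, the sets $\iota_j(E_j)$ converge to a compact set $E$, and the maps $\iota_j|_\Gamma$ converge uniformly to an isometry $\iota\colon\Gamma\to\Gamma_*$. The images of $\mu_j$ converge to a measure $\mu$ of mass $m$. By \eqref{densj}, $\mu$ satisfies \eqref{dens}. Let $z\in h_d(E,\Gamma_*)$ be the limit class. For each $s>0$ and most $j$, the maps $\iota_j|_\Gamma$ and $\iota$ are homotopic in $\Gamma_*^s$. Therefore $\partial z=\iota_*\beta$, where $\beta=\lim_\omega\partial z_j\in\mathcal B$.

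Send $x=\lim_\omega\iota_j(x_j)\in E$ to the class of $(x_j)$. This embeds $E$ isometrically in $X_\omega$. Composing with $P$ gives a $1$-Lipschitz map $\pi\colon E\to X$ with $\pi\circ\iota=\id$. In case (E), $\pi$ is the inclusion. Set $E_\infty=\pi(E)$. The chain $\pi_*z\in h_d(E_\infty,\Gamma)$ has boundary $\beta$, which proves (i). If all $E_j^0$ lie in $C_0$, then each sequence $(x_j)$ above converges along $\omega$ to a point of $C_0$. In that case $E_\infty\subset C_0$.

\emph{Step 3. The carrier fills $E\setminus\Gamma_*$.} In case (V), we also write $\II$ for the volume in $Z$. We claim that $\II\mres S(z)\le\mu$. In case (E), this is Lemma \ref{lem_lsc} with $F=\id$.

In case (V), fix $\varepsilon>0$. Every $d$-dimensional normed space embeds almost isometrically in some $\ell^n_\infty$, and $1$-Lipschitz maps into $\ell^n_\infty$ extend. By (G3), almost all of $S(z)$ is thus a disjoint union of compact sets $Q$, each with a $1$-Lipschitz map $F\colon Z\to\ell^n_\infty$ such that $\|F(x)-F(y)\|_\infty\ge(1-\varepsilon)|xy|$ on $Q$. Lemma \ref{lem_lsc} gives $(1-\varepsilon)^d\vol(Q)\le\vol(F(Q))\le\mu(Q)$, and the same holds for compact subsets of $Q$. This proves the claim.

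The chain $\pi_*z$ is admissible for the infimum, and $\pi$ does not increase $\II$ on rectifiable sets. Hence
\[ m\le\II(S(\pi_*z))\le\II(S(z))\le\mu(S(z))\le\mu(Z)=m. \]
So $\mu$ is concentrated on $S(z)$. Since $\HH^d\mres(E\setminus\Gamma_*)\le C\mu$, the sets $E\setminus\Gamma_*$ and $S(z)$ agree up to a null set. It follows that $E_\infty\setminus\Gamma$ is rectifiable and that $\II\mres(E_\infty\setminus\Gamma)\le\pi_\#\mu$. The left side has mass at least $\II(S(\pi_*z))=m$, so the two measures are equal. This proves (ii). As $\pi$ is $1$-Lipschitz and maps $\Gamma_*$ onto $\Gamma$, (iii) follows from \eqref{dens}.

\emph{Step 4. Every elliptic measure satisfies \textup{($*$)}.} Let $\Sigma=V\cap\partial B$, and let $w$ be a filling in $\overline B$ of a nonzero class $\beta\in h_{d-1}(\Sigma)$. Let $p$ be the orthogonal projection onto $V$. The class $p_*w\in h_d(V\cap\overline B,\Sigma)$ has boundary $\beta$. So it is nonzero, and its carrier is $V\cap B$. By Lemma \ref{lem_ops}(ii), $\HH^d(V\cap B)\le\HH^d(S(w))$. Thus the Euclidean measure $\HH^d$ satisfies ($*$), and Steps 1--3 prove the proposition for $X=\overline B$ and $\II=\HH^d$.

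Now let $\JJ$ be any elliptic measure, and let $\eta>0$. Choose a compact set $Q\subset S(w)$ with $\HH^d(S(w)\setminus Q)<\eta$. Relative to $\Sigma\cup Q$, the chain $w$ has size less than $\eta$, and its boundary is the image of $\beta$. Apply the case just proved with boundary set $\Sigma\cup Q$. We obtain a compact rectifiable set $S$, with $\Sigma\cup Q\subset S\subset\overline B$ and $\HH^d(S\setminus Q)\le\eta$, in which $\beta$ vanishes. In particular $S$ does not retract onto $\Sigma$. By \eqref{ell},
\[ \JJ(V\cap B)\le\JJ(S(w))+\Lambda\eta+\varepsilon(r)r^d. \]
Letting $\eta\to0$ proves ($*$).
\end{proof}

\subsection{Applications}
In both theorems, $X$ is an admissible space, $\II$ is an energy, $\Gamma\subset X$ is closed, $G$ is any abelian group and $L$ is any subgroup of $H_{d-1}(\Gamma;G)$.

\begin{thm}[with the free boundary]\label{thm_free}
Suppose that $\HH^d$-almost every point of $\Gamma$ is regular and that
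\[ m:=\inf\{\II(E):E\text{ is a competitor}\}<\infty. \]
Suppose also that $\Gamma$ is compact, or that some minimizing sequence stays in a compact set $C_0$. Then some rectifiable competitor $E$ has $\II(E)=m$ and $\HH^d(E\cap\Gamma)=0$. It also minimizes $\II(E\setminus\Gamma)$. In the second case, one can take $E\subset C_0$.
\end{thm}

\begin{thm}[without the free boundary]\label{thm_fixed}
Suppose that
\[ m:=\inf\{\II(E\setminus\Gamma):E\text{ is a competitor}\}<\infty. \]
Suppose also that $\Gamma$ is compact, or that some minimizing sequence stays in a compact set $C_0$. Then some competitor $E$ has $\II(E\setminus\Gamma)=m$. It can be chosen so that $E\setminus\Gamma$ is rectifiable and dense in $E$, and
\begin{equation}\label{densE}
\HH^d(E\cap B(x,r))\ge cr^d\quad\text{for }x\in E,\ r\le\min(1,\dist(x,\Gamma)),
\end{equation}
where $c=c(d,\gamma,r_0,\Lambda)>0$. In the second case, one can take $E\subset C_0$.
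\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_fixed}]
Put $\Gamma'=\Gamma$ in the first case and $\Gamma'=\Gamma\cap C_0$ in the second. Let $\mathcal B\subset h_{d-1}(\Gamma')$ be the preimage of $\lambda$, which is closed. Let $(E_j)$ be a minimizing sequence, taken in $C_0$ in the second case. By Lemma \ref{lem_hom}, $\lambda$ is the boundary of a class in $h_d(E_j\cup\Gamma,\Gamma)\cong h_d(E_j\cup\Gamma',\Gamma')$. This class is a chain $z_j$ with $\partial z_j\in\mathcal B$ and $S(z_j)\subset E_j\setminus\Gamma$.

If $\Gamma'$ is empty, then $\lambda=0$ and we take $E=\emptyset$. Otherwise, apply Proposition \ref{prop_direct} to $\Gamma'$ and $\mathcal B$. Its infimum $m'$ is at most $m$. The set $E_\infty$ is a competitor, so $m\le\II(E_\infty\setminus\Gamma)\le m'$. Thus $m=m'$ and $(z_j)$ is minimizing, so we may take $E_\infty\subset C_0$ in the second case. Let $E$ be the closure of $E_\infty\setminus\Gamma$. Then $E\cup\Gamma=E_\infty\cup\Gamma$, and $E$ has all the stated properties.
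\end{proof}

For Theorem \ref{thm_free} we need two more lemmas. The first says that the minimizer just found has a negligible trace on the regular part of $\Gamma$.

\begin{lem}\label{lem_trace}
Let $E$ be given by Theorem \ref{thm_fixed}. The regular points of $\Gamma$ that belong to $E$ form an $\HH^d$-null set.
\end{lem}
\begin{proof}
Let $\sigma=\HH^d\mres(E\setminus\Gamma)$. This finite measure vanishes on $\Gamma$, so its $d$-density is $0$ at $\HH^d$-almost every point of $\Gamma$ \cite[2.10.19]{Fed}. Let $x$ be a regular point with density $0$. We show that $x\notin E$. Take $O$ and $H$ from Definition \ref{def_reg}, and extend $H$ by the identity on $\Gamma$. Constants may depend on $x$.

Let $\overline B(x,t)\subset O$ and $A_t=\{y\in E:|xy|=t\}$. We claim that
\[ E'=(E\setminus B(x,t))\cup H([0,1]\times A_t) \]
is a competitor. Set $Y_1=(E\cap\overline B(x,t))\cup\Gamma$ and $Y_2=(E\setminus B(x,t))\cup\Gamma$, so that $Y_1\cap Y_2=A_t\cup\Gamma$. The class $\lambda$ vanishes in $Y_1\cup Y_2$. By exactness and excision, its image in $h_{d-1}(Y_2)$ comes from a class $a\in h_{d-1}(A_t\cup\Gamma)$ that vanishes in $Y_1$. In $E'\cup\Gamma$, the inclusion of $A_t\cup\Gamma$ is homotopic to $H_1$, which extends to a map $Y_1\to\Gamma$. So $a$ vanishes in $E'\cup\Gamma$, and hence so does $\lambda$.

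Comparing $E$ with $E'$ and using (G2), we get
\begin{equation}\label{bdry}
\sigma(B(x,t))\le C\,\HH^{d-1}(A_t\setminus\Gamma)\,\sup_{A_t}\dist(\cdot,\Gamma).
\end{equation}
For small $r$, set
\[ r_i=\tfrac12(1+2^{-i})r,\qquad g_i=2^{-i-3}r,\qquad m_i=\sigma(B(x,r_i)),\qquad a_i=m_i/g_i^d. \]
Suppose that $a_i<c$. By \eqref{densE}, every point of $E\cap\overline B(x,r_i-g_i)$ is within $(m_i/c)^{1/d}$ of $\Gamma$. By (G1), some $t\in(r_{i+1},r_i-g_i)$ has $\HH^{d-1}(A_t\setminus\Gamma)\le Cm_i/g_i$. Then \eqref{bdry} gives $a_{i+1}\le Ca_i^{1+1/d}$.

Since the density at $x$ is $0$, we can choose $r$ so that $a_0<\min(c,C^{-d})$. By induction $a_i\le a_0$ for all $i$, so $m_i\to0$ and $\sigma(B(x,r/2))=0$. By \eqref{densE}, this ball misses $E\setminus\Gamma$, which is dense in $E$. Hence $x\notin E$.
\end{proof}

\begin{lem}\label{lem_inf}
If $\HH^d$-almost every point of $\Gamma$ is regular, then $\II(E)$ and $\II(E\setminus\Gamma)$ have the same infimum over competitors.
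\end{lem}
\begin{proof}
Let $E$ be a competitor with $\II(E\setminus\Gamma)<\infty$, and let $\varepsilon>0$. The set $N$ of irregular points is closed. Cover $E\cap\Gamma\setminus N$ by balls $B_i=B(x_i,r_i)$, with $3B_i$ in the domain of a map $H^i$ as in Definition \ref{def_reg}. Use finitely many small balls for each dyadic layer of the distance to $N$. Then either the family is finite, or $r_i\to0$ and $\dist(x_i,N)\to0$.

Let $\chi_i$ be a Lipschitz cutoff that equals $1$ on $B_i$ and $0$ off $2B_i$. Let $\chi$ be a Lipschitz cutoff that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<\delta_i\le1$, put
\[ \varphi_i(y)=H^i\bigl(\chi_i(y)\,\chi(\dist(y,\Gamma)/\delta_i),\,y\bigr) \]
on $3B_i$, and $\varphi_i=\id$ elsewhere. This continuous map sends $U_i=B_i\cap\{\dist(\cdot,\Gamma)<\delta_i\}$ into $\Gamma$. It is the identity off $A_i=2B_i\cap\{0<\dist(\cdot,\Gamma)<2\delta_i\}$. Its Lipschitz constant on $A_i$ is bounded independently of $\delta_i$.

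Let $\Phi_0=\id$ and $\Phi_i=\varphi_i\circ\Phi_{i-1}$. Choose the $\delta_i$ successively, so small that $\varphi_i$ moves points by at most $2^{-i}$ and that
\[ R_i=\varphi_i\bigl(\Phi_{i-1}(E\setminus\Gamma)\cap A_i\bigr)\qquad\text{satisfies}\qquad\HH^d(R_i)\le2^{-i}\varepsilon. \]
This is possible because $\Phi_{i-1}(E\setminus\Gamma)$ has finite measure and $A_i$ decreases to $\emptyset$ with $\delta_i$. The maps $\Phi_i$ converge uniformly to a continuous map $\Phi$ that fixes $\Gamma$ pointwise.

The open set $U=\bigcup_i\Phi_{i-1}^{-1}(U_i)$ contains $E\cap\Gamma\setminus N$, and $\Phi(U)\subset\Gamma$. So the compact set $E'=\Phi(E\setminus U)$ satisfies $E'\cup\Gamma=\Phi(E\cup\Gamma)$, and it is a competitor. A point that is moved infinitely often ends in $N$. Hence $E'\subset(E\setminus\Gamma)\cup N\cup\bigcup_iR_i$, and $\II(E')\le\II(E\setminus\Gamma)+\Lambda\varepsilon$.
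\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
By Lemma \ref{lem_inf}, a minimizing sequence for $\II(E)$ also minimizes $\II(E\setminus\Gamma)$. So Theorem \ref{thm_fixed} gives a competitor with $\II(E\setminus\Gamma)=m$. By Lemma \ref{lem_trace}, $\HH^d(E\cap\Gamma)=0$.
\end{proof}

We finish by showing that the hypothesis on $\Gamma$ cannot be dropped from Theorem \ref{thm_free}.

\begin{exa}\label{example}
Take $X=\R^2$, $d=1$, $\II=\HH^1$ and $G=\Z$. Let $K\subset[0,1]$ be the middle thirds Cantor set, and let $g_0$ be the Cantor function. For $\tau>0$, choose nondecreasing functions $g_\tau\colon[0,1]\to[0,1]$ that take finitely many values and are constant on each gap of $K$. We require $\tau\mapsto g_\tau$ to be $1$-Lipschitz on $[0,\infty)$ for the uniform norm. To achieve this, approximate $g_0$ within $2^{-i-3}$ at $\tau=2^{-i}$, interpolate linearly, and set $g_\tau=g_1$ for $\tau\geq1$. Put
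\[ F_t(s)=(1+t^2/16)\,s+g_{t^2/16}(s). \]
Each gap $J$ of $K$ defines an open channel $\Omega_J=\{(F_t(s),t):s\in J,\ t\in\R\}$. The channels are disjoint, and each separates $p=(-1,0)$ from $q=(3,0)$. Let
\[ \Gamma=\bigl([-1,3]\times[-1,1]\bigr)\setminus\bigcup_J\Omega_J, \]
and let $L$ be generated by $[p]-[q]$. A compact set $E$ is a competitor exactly when $E\cup\Gamma$ connects $p$ to $q$.

For $0<t\le1$, the closure of $F_t([0,1]\setminus K)\times\{t\}$ is a competitor. It is a finite union of segments of total length $1+t^2/16$. So the infimum of $\HH^1(E)$ is at most $1$.

Conversely, a competitor $E$ contains, for each $J$, a connected subset of $\Omega_J$ whose closure meets both walls, say at heights $t$ and $t'$. Let $T=\max(|t|,|t'|)$. Between these heights, the walls are $T/4$-Lipschitz graphs over the vertical axis. So the horizontal distance $\Delta$ between the two points satisfies $\Delta+\frac T4|t-t'|\ge(1+T^2/16)|J|$. By the Cauchy--Schwarz inequality,
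\[ \HH^1(E\cap\Omega_J)\ge(1+T^2/16)^{1/2}|J|. \]
As $\sum|J|=1$, the inequality $\HH^1(E)\le1$ would force $T=0$ for every $J$. The closed set $E$ would then contain $F_0(K)\times\{0\}$. This set has length $1$ and misses the channels, so $\HH^1(E)\ge2$, a contradiction. The infimum is therefore $1$, and it is not attained.
\end{exa}

\end{document}
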